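\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\RW}{P^{\omega,\mu}}
\newcommand{\AP}{\overline{P}}
\newcommand{\vp}{v_{\mathbf{P}}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Sharp slowdown asymptotics]{Sharp slowdown asymptotics for one-dimensional random walks in random environment with holding times}
\author{Claude}
\date{Autonomous unpublished manuscript}

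\begin{document}

\begin{abstract}
We study the probability that a ballistic random walk in random environment on $\Z$, with random mean holding times, falls behind its typical speed. For uniformly biased environments, Dembo, Fukushima and Kubota estimated the order of magnitude of its logarithm. We find the leading constant, both quenched and annealed. For Pareto tails we obtain a limit law for the quenched rate and the asymptotics of the annealed probability itself. We also treat environments with zero or negative local drifts, which were left open.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Setting and preliminaries}
Take two mutually independent i.i.d.\ sequences $(\{\omega(x)\}_{x\in\Z},\bP)$ and $(\{\mu(x)\}_{x\in\Z},\P)$ with $\omega(0)\in(0,1)$, $\mu(0)>0$ and $\E[\mu(0)]=1$. Under $\RW_z$, the walk $\{X_t\}_{t\ge0}$ starts from $z$. At each site $x$ it waits for an exponential time of mean $\mu(x)$, and then steps to the right with probability $\omega(x)$ and to the left otherwise. We write $\Q=\bP\otimes\P$, and $\AP_z$ for the annealed law, obtained by averaging $\RW_z$ over $\Q$.

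Put $\rho(x)=(1-\omega(x))/\omega(x)$. We always assume $\bar\rho:=\bE[\rho(0)]<1$, so that the walk has speed $\vp=(1-\bar\rho)/(1+\bar\rho)>0$ (see \cite{Sol75,DFK18}). We fix
\[
v\in(0,\vp),\qquad \theta=1-v/\vp,
\]
and study the slowdown event $\{X_t<vt\}$. Let
\[
\phi(r)=\P(\mu(0)>r)=e^{-g(r)},
\]
and let $g^{-1}$ be the left-continuous inverse of $g$. We use the conditions of \cite{DFK18}:
\begin{itemize}
\item[(P)] $\phi$ is regularly varying with index $-\alpha<-1$;
\item[(I)] $g$ is slowly varying and $g(r)/\log r\to\infty$;
\item[(W)] $g$ is regularly varying with index $\alpha>0$;
\item[(C)] $\Lambda(w):=\log\E[e^{w\mu(0)}]$ is finite for some $w>0$.
\end{itemize}
With $p=\operatorname{ess\,inf}\omega(0)$, we add three conditions involving $\omega$:
\begin{itemize}
\item[(U)] $p>1/2$ (uniform bias);
\item[(Z)] $p=1/2$ and $\gamma:=-\log\bP(\omega(0)=1/2)<\infty$ (positive and zero drifts);
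\item[(P+)] (P) holds and $\bE[\rho(0)^\beta]<1$ for some $\beta>\alpha$.
\end{itemize}
Under (U) or (Z), (P+) is the same as (P). It also allows negative drifts.

Our estimates are governed by the norm of a random triangular matrix. Intervals are understood as subsets of $\Z$. For $x\le y$, let
\[
\Pi(x,y)=\prod_{z=x+1}^y\rho(z),\qquad B(x,y)=\Big(\frac{\mu(x)}{\omega(x)}\Pi(x,y)\Big)^{1/2},
\]
and let both vanish for $x>y$. For a finite interval $I$, let $B_I$ be the restriction of $B$ to $I\times I$, and let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of $B_IB_I^*$. Set
\[
\sigma(I)=\sigma_1=\|B_I\|^2,\qquad m(I)=\sum_i\sigma_i,\qquad V(I)=\sum_i\sigma_i^2 .
\]
We call $\sigma(I)$ the \emph{depth} of $I$. It depends only on the environment in $I$. As $B$ has nonnegative entries, it increases with $I$, $\mu$ and $\rho$. Further let
\[
G_I(x)=\frac1{\omega(x)}\sum_{y\in I}\Pi(x,y),\qquad G=G_\Z,\qquad D(I)=\max_{x\in I}\mu(x)G_I(x).
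\]
Then $\bE[G(0)]=1/\vp$. Since $\mu(x)G_I(x)$ is the squared norm of a row of $B_I$,
\begin{equation}\label{chain}
\max_{x\in I}\mu(x)\le D(I)\le\sigma(I)\le m(I)=\sum_{x\in I}\mu(x)G_I(x).
\end{equation}

Let $H(x)$ be the hitting time of $x$. For $I=[a,b)$ with $a,b\in\Z$, let $L_I(x)$ be the time spent at $x$ before $H(b)$ by the walk started from $a$, and let $T_I=\sum_{x\in I}L_I(x)$. We omit the starting point in statements about these variables.

\begin{lemma}\label{KM}
Under $\RW$, $T_I$ has the law of $\sum_i\sigma_ie_i$, where the $e_i$ are independent standard exponential variables. Each $L_I(x)$, $x\in I$, is exponential with mean $\mu(x)G_I(x)$.
\end{lemma}
\begin{proof}
We use a theorem of Karlin and McGregor \cite{KM59}, in the form of \cite[Theorem 1.1]{Fil09}. Consider a birth-and-death chain on $[a,b]$, started at $a$, absorbed at $b$, and otherwise having positive rates. Its absorption time is distributed as a sum of independent exponential variables whose rates are the nonzero eigenvalues of minus the generator.

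Erasing the excursions of $X$ to the left of $a$ gives such a chain, with absorption time $T_I$. The edge $\{x,x+1\}$ has conductance $c_x=1/\Pi(a,x)$, and the reversible measure is $\pi_x=\mu(x)c_x/\omega(x)$. The inverse of minus the killed generator is thus the Green matrix $(\pi_y\sum_{z=x\vee y}^{b-1}c_z^{-1})_{x,y\in I}$. It is conjugate to $B_IB_I^*$, because $B(x,z)^2=\pi_x/c_z$ for $x\le z$. Its diagonal entries are $\mu(x)G_I(x)$, and every $x\in I$ is visited, which gives the second claim.
\end{proof}

\subsection{Results}
For $0\le\eps<\vp-v$, let $I_{t,\eps}=[-\eps t,(v+\eps)t)$ and $I_t=I_{t,0}$. We write $\sim$ when the ratio of the two sides tends to one. We begin with a quenched estimate that requires no regularity of either distribution.

\begin{theorem}\label{general}
Suppose that $\mu(0)$ is unbounded or $p\le1/2$. For every $\eps\in(0,\vp-v)$, $\Q$-almost surely as $t\to\infty$,
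\begin{equation}\label{sandwich}
(\theta-o(1))\frac{t}{\sigma(I_{t,\eps})}\le-\log\RW_0(X_t<vt)\le(\theta+o(1))\frac{t}{\sigma(I_t)}.
\end{equation}
\end{theorem}

Two constants appear when the depth is evaluated.

\begin{definition}
Under (U), let $q=2\alpha/(\alpha-1)$ for (W) with $\alpha>1$, and $q=\infty$ for (I) and for (W) with $\alpha\le1$. Define
\[
K=\sup\Big\{\|u\|_q^2\colon u\in\ell^2(\Z),\ \sum_{x}\big(\sqrt p\,u(x)-\sqrt{1-p}\,u(x+1)\big)^2\le1\Big\}.
\]
Under (Z) and (C), define
\[
j=\int_0^\infty\sqrt{2\big(\gamma-\Lambda(u^2)\big)_+}\dd u\in(0,\infty).
\]
\end{definition}

\begin{theorem}\label{quenched}
\begin{enumerate}
\item $\Q$-almost surely, $-\log\RW_0(X_t<vt)\sim\theta t/M(t)$, where
\[
M(t)=\begin{cases}
K\,g^{-1}(\log t)&\textup{for (U) and (W)},\\[3pt]
\dfrac{2\alpha\,g^{-1}(\log t)\log t}{\gamma(1+\alpha)^{1+1/\alpha}}&\textup{for (Z) and (W) with }\alpha<1,\\[9pt]
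j^{-2}(\log t)^2&\textup{for (Z) and (C)}.
\end{cases}
\]
\item Assume either \textup{(P+)}, or \textup{(I)} together with \textup{(U)} or \textup{(Z)}. Then \eqref{sandwich} holds with $D$ in place of $\sigma$. If \textup{(U)} and \textup{(I)} hold and $\max_{0\le x\le t}\mu(x)\sim g^{-1}(\log t)$ almost surely, then the conclusion of \textup{(i)} holds with $M(t)=g^{-1}(\log t)/(2p-1)$.
\item Under \textup{(P+)}, for every $z>0$,
\[
\lim_{t\to\infty}\Q\Big(-\log\RW_0(X_t<vt)>\frac{z\,\theta t}{g^{-1}(\log t)}\Big)=\exp\{-v\,\bE[G(0)^\alpha]z^\alpha\}.
\]
\end{enumerate}
\end{theorem}

For the annealed estimate under (I) or (W), let $h$ be any function with $h(t)g(h(t))\sim t$. It is asymptotically equivalent to the function $h$ of \cite{DFK18}.

\begin{theorem}\label{annealed}
\begin{enumerate}
\item As $t\to\infty$, $-\log\AP_0(X_t<vt)$ is asymptotically equivalent to
\[
\begin{cases}
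(1+\alpha)\Big(\dfrac{\theta}{\alpha K}\Big)^{\frac{\alpha}{1+\alpha}}\dfrac{t}{h(t)}&\textup{for (U) and (W)},\\[8pt]
t/h(t)&\textup{for (U) and (I)},\\[4pt]
\inf_{r>0}\big\{\sqrt{2\gamma\theta t/r}+g(r)\big\}&\textup{for (Z) and either (I) or (W) with }\alpha<1,\\[4pt]
3\,(j^2\theta t/4)^{1/3}&\textup{for (Z) and (C)}.
\end{cases}
\]
\item Under \textup{(P+)},
\[
\AP_0(X_t<vt)\sim\Gamma(1+\alpha)\,\bE[G(0)^\alpha]\,v\,\theta^{-\alpha}\;t\,\P(\mu(0)>t).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We shall see that $K=1/(2p-1)$ for $\alpha\le1$, where one large value of $\mu$ makes an optimal trap, and that $K>1/(2p-1)$ for $\alpha>1$. For $\mu\equiv1$ we have $j^2=\pi^2\gamma^2/8$, and the last lines of Theorems \ref{quenched}(i) and \ref{annealed}(i) give the constants found in discrete time in \cite{PP99,PPZ99}. By Jensen's inequality, $j$ is strictly smaller for every nonconstant $\mu$, even a bounded one.
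\end{remark}

With negative drifts, (P+) is the regime where the holding times dominate. In the opposite regime we determine only the exponents, which are those of the walk without holding times.

\begin{proposition}\label{nestling}
Suppose that $\bE[\rho(0)^\kappa]=1$ for some $\kappa>1$, and $\E[\mu(0)^\beta]<\infty$ for all $\beta\in(1,\kappa)$. Then $\AP_0(X_t<vt)=t^{1-\kappa+o(1)}$ and, $\Q$-almost surely, $-\log\RW_0(X_t<vt)=t^{1-1/\kappa+o(1)}$.
\end{proposition}

\subsection{Related works}
Large deviations at speed $t$ for this model are due to \cite{DGZ04}. The closest work is that of Dembo, Fukushima and Kubota \cite{DFK18}. They assume (U), and also (C) when (W) holds with $\alpha=1$. They place the quenched rate between constant multiples of $t/g^{-1}((1\pm\eps)\log t)$, with $\eps=0$ allowed under a condition that includes (W) and excludes (P). They show that the annealed rate is of order $t/h(t)$ for (I) and (W), and of order $\log t$ for (P). Theorems \ref{quenched} and \ref{annealed} sharpen these results in all three classes, and under (U) they do not need (C). Zero and negative drifts are proposed in \cite{DFK18} as open directions.

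Without holding times, the annealed and quenched orders of decay were found in \cite{DPZ96} and \cite{GZ98}. Under (Z), the constants were obtained by coarse graining in \cite{PPZ99,PP99}. With negative drifts, the annealed probability is known up to asymptotic equivalence \cite{BD18}, and the quenched rate oscillates \cite{AP16}.

We follow \cite{DPZ96,DFK18} in passing to hitting times, and \cite{DFK18} in applying an exponential Chebyshev inequality on a good event. Lemma \ref{KM} lets us take the parameter in that inequality up to its critical value. The same representation was used to study cutoff in \cite{DS06}, and spectral gap bounds were applied to slowdown in \cite{FGP10}. The recursion \eqref{riccati} below is a form of the continued fraction for hitting times used in \cite{CGZ00,AP16}. Studying random spectra through the explosion of such a Riccati equation goes back to \cite{FL60}.

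\subsection{Outline}
The walk needs time $(1-\theta)t$ to cross $I_t$. Spending the remaining time $\theta t$ in a trap of depth $s$ costs $e^{-\theta t/s}$. Section \ref{S:depth} determines how likely such a trap is, and this is where $K$ and $j$ arise. Section \ref{S:LB} derives the lower bounds on the slowdown probability. Section \ref{S:good} gives a matching bound for environments in a good event, and Section \ref{S:UB} completes the proofs. Some standard estimates are proved in the appendix. The constants $c,C$ may change from line to line.

\section{Estimates for the depth}\label{S:depth}
\subsection{Auxiliary estimates}
Write $\xi(x)=\mu(x)G(x)$ and $f^\#(u)=\inf_{r>0}\{u/r+f(r)\}$. The next lemma collects variants of known facts. See \cite{Nag79}, \cite{GG96} and \cite{Bre65} for results like (iii), (iv) and (v), respectively.

\begin{lemma}\label{aux}
\begin{enumerate}
\item Let $f\ge0$ be nondecreasing and regularly varying with index $\tau\ge0$, and let $f(r)/\log r\to\infty$. If $hf(h)\sim t\to\infty$ and $c>0$, then
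\[
f^\#(ct)\sim(1+\tau)(c/\tau)^{\tau/(1+\tau)}\,t/h,
\]
the prefactor being $1$ when $\tau=0$. Also $f^\#$ is regularly varying with index $\tau/(1+\tau)$, and $f^\#(t)/\log t\to\infty$.
\item Let $\zeta_i$ be i.i.d.\ real variables with $P(\zeta_1>0)>0$. Let $\gamma'\ge0$ and $w_0=\sup\{w\ge0\colon\log E[e^{w\zeta_1}]\le\gamma'\}$. For each $\eps>0$ there is $a>0$ such that, for large $u$ and $n=\lceil u/a\rceil$,
\[
e^{-\gamma'n}P(\zeta_1+\dots+\zeta_n\ge u)\ge e^{-(w_0+\eps)u}.
\]
\item Under \textup{(I)}, or \textup{(W)} with $\alpha<1$, we have $\P(\sum_{x=1}^\ell\mu(x)>r)\le e^{-(1-o(1))g(r)}$ as $r\to\infty$ with $\ell=o(r)$.
\item Under \textup{(Z)}, $\bE[e^{\lambda G(0)}]<\infty$ for all $\lambda<\gamma/2$.
\item Under \textup{(P+)}, $\bE[G(0)^\beta]<\infty$ and
\begin{equation}\label{potter}
\lim_{r\to\infty}\sup_{w>0}\frac{|\phi(r/w)/\phi(r)-w^\alpha|}{1+w^\beta}=0 .
\end{equation}
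Moreover $\Q(\xi(0)>s)=O(\phi(s))$, and there is $\alpha'>\alpha$ such that
\begin{equation}\label{pair}
\Q(\xi(x)>s,\ \xi(y)>s)\le Cs^{-\alpha'}\quad\text{for all }x\ne y\text{ and }s\ge1.
\end{equation}
\item For each $\delta>0$ there is $c>0$ with the following property. If each $Y_x\in[0,s]$ has mean at most $1/\vp$ and depends only on the environment in $[x,x+k)$, and if $|I|\ge k/c$, then
\[
\Q\Big(\sum_{x\in I}Y_x>(\vp^{-1}+\delta)|I|\Big)\le k\,e^{-c|I|/(ks)}.
\]
\end{enumerate}
\end{lemma}

We shall twice discretize the infimum defining $F=f^\#(u)$. For $\eps\in(0,1)$, let $r_i=(1+\eps)^iu/F$ for $0\le i\le i_*$, where $i_*$ is the least integer with $(1+\eps)^{i_*}\ge1/\eps$. Since $u/r+f(r)\ge F$ for all $r$,
\begin{equation}\label{grid}
\frac u{r_0}=F,\qquad f(r_{i-1})+\frac u{r_i}\ge(1-\eps)F,\qquad f(r_{i_*})\ge(1-\eps)F .
\end{equation}

Next we localize the depth. Let $\Delta_k(I)$ be the norm of the matrix $(B_I(x,y)1_{\{y-x\ge k\}})$, and put
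\[
\bar G_k(x)=G_{[x+k,\infty)}(x),\qquad R_k(I)=\sum_{x\in I}\mu(x)\bar G_k(x).
\]
The Hilbert--Schmidt bound and Markov's inequality give
\begin{equation}\label{far}
\Delta_k(I)^2\le R_k(I),\qquad \Q(R_k(I)>1)\le|I|\bar\rho^{\,k}/\vp .
\end{equation}
A matrix supported on one diagonal has norm equal to its largest absolute entry. Hence under (U), with $\rho_*=(1-p)/p<1$,
\begin{equation}\label{farU}
\Delta_k(I)^2\le C\rho_*^k\max_{x\in I}\mu(x)\le C\rho_*^k\,\sigma(I)\qquad(k\ge0).
\end{equation}

\begin{lemma}\label{local}
For integers $k,N\ge1$,
\[
\sigma(I)^{1/2}\le\Big((1+N^{-1})\max_{I'}\sigma(I')\Big)^{1/2}+\Delta_k(I),
\]
where $I'$ ranges over the subintervals of $I$ with $|I'|\le(N+1)k$.
\end{lemma}
\begin{proof}
Let $\hat B=(B_I(x,y)1_{\{y-x<k\}})$, let $f\ge0$, and let $I'_z=I\cap[z,z+(N+1)k)$. Then
\[
\sum_{x\in I\cap[z,z+Nk)}(\hat Bf)(x)^2\le\sigma(I'_z)\sum_{y\in I'_z}f(y)^2 .
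\]
Summing over $z\in\Z$ gives $Nk\|\hat Bf\|_2^2\le(N+1)k\max_{I'}\sigma(I')\|f\|_2^2$. The triangle inequality finishes the proof.
\end{proof}

\subsection{Tail of the depth}
We define a function $J$ in three cases:
\begin{center}
\begin{tabular}{lll}
Case 1:&(U), and (I) or (W);&$J(s)=g(s/K)$.\\
Case 2:&(Z), and (I) or (W) with $\alpha<1$;&$J(s)=g^\#(\gamma s/2)$.\\
Case 3:&(Z) and (C);&$J(s)=j\sqrt s$.
\end{tabular}
\end{center}
By Lemma \ref{aux}(i), $J$ is nondecreasing and regularly varying, and $J(s)/\log s\to\infty$. Its index in Case 2 is less than $1/2$. The same lemma and direct minimization show that each expression in Theorem \ref{annealed}(i) is equivalent to $J^\#(\theta t)$, and that $J(M(t))\sim\log t$ in Theorem \ref{quenched}(i).

\begin{proposition}\label{tail}
In Cases 1--3, for every $\eps>0$ and all sufficiently large $s$,
\begin{align}
\Q(\sigma(I)>s)&\le|I|\,e^{-(1-\eps)J(s)}&&\text{for all finite intervals }I,\label{J1}\\
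\Q(\sigma([0,\ell))\ge s)&\ge e^{-(1+\eps)J(s)}&&\text{for some integer }\ell\le C_\eps J(s).\label{J2}
\end{align}
\end{proposition}

It suffices to prove these bounds with $\eps$ replaced by a quantity that can be made arbitrarily small.

\begin{proof}[Proof in Case 1]
Let $A(x,y)=p^{-1/2}\rho_*^{(y-x)/2}1_{\{x\le y\}}$, so that $B(x,y)\le\mu(x)^{1/2}A(x,y)$. On $\ell^2(\Z)$, $A$ is the inverse of $u\mapsto\sqrt p\,u-\sqrt{1-p}\,u(\cdot+1)$. Hence $K=\|A\|_{2\to q}^2$. For $q=\infty$ this equals $\sum_yA(0,y)^2=1/(2p-1)$. That value is attained by a multiple of $u(x)=\rho_*^{|x|/2}$, so $K$ is strictly larger for $q<\infty$.

Under (I), both bounds follow from the slow variation of $g$ and from $\max_I\mu\le\sigma(I)\le C\max_I\mu$, where we used \eqref{farU} with $k=0$.

Assume (W). We have $\sum_xa(x)u(x)^2\le(\sum_xa(x)^\alpha)^{1/\alpha}\|u\|_q^2$ for $a\ge0$, and for each $u$ this is sharp in $a$. Therefore
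\[
\sigma(I')\le K\Big(\sum_{x\in I'}\mu(x)^\alpha\Big)^{1/\alpha}.
\]
By Lemma \ref{local} and \eqref{farU}, there is a fixed $\ell$ such that $\sigma(I)\le(1+\eps)\max\sigma(I')$, the maximum being over subintervals of length at most $\ell$. Thus \eqref{J1} follows from
\begin{equation}\label{weibull}
\P\Big(\sum_{x=1}^\ell\mu(x)^\alpha>r^\alpha\Big)\le e^{-(1-o(1))g(r)}.
\end{equation}
To prove \eqref{weibull}, fix $N$. The event is covered by the finitely many events $\{\mu(x)>(k_x/N)^{1/\alpha}r\text{ for all }x\}$, with integers $0\le k_x\le N$ satisfying $\sum k_x\ge N-\ell$. By regular variation, each has probability at most $\exp\{-(1-\ell/N-o(1))g(r)\}$. Now let $N\to\infty$.

For \eqref{J2}, choose $a,f\ge0$ supported in some $[0,\ell)$, with $\sum a(x)^\alpha=\|f\|_2=1$ and $\sum a(x)(Af)(x)^2>(1-\eps)K$. Take $\eta>0$ small. By continuity, $\sigma([0,\ell))\ge s$ whenever
\[
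\omega(x)<p+\eta\quad\text{and}\quad\mu(x)>\frac{a(x)s}{(1-\eps)K}\qquad\text{for all }x\in[0,\ell).
\]
This event has probability $\exp\{-((1-\eps)^{-\alpha}+o(1))g(s/K)\}$.
\end{proof}

\begin{proof}[Proof in Case 2]
Choose $r$ with $\gamma s/(2r)+g(r)\le J(s)+1$, and let $\ell=\lceil s/(2r)\rceil$. If $\mu(0)>r$ and $\omega=1/2$ on $[0,\ell)$, then $D([0,\ell))\ge2\ell r\ge s$. This has probability at least $e^{-J(s)-1-\gamma}$, which proves \eqref{J2}.

For \eqref{J1}, fix a large $N$. Let $k=\lceil J(s)/|\log\bar\rho|\rceil$, $\ell=(N+1)k$ and $s'=(1-2/N)s$. By Lemma \ref{local} and \eqref{far}, for large $s$,
\[
\Q(\sigma(I)>s)\le|I|\big(e^{-J(s)}/\vp+\Q(\sigma([0,\ell))>s')\big).
\]
By \eqref{chain}, $\sigma([0,\ell))\le G^*S$, where $G^*=\max_{[0,\ell)}G$ and $S=\sum_{[0,\ell)}\mu$ are independent. Use the grid \eqref{grid} with $f=g$ and $u=\gamma s'/2$, so that $F=J(s')$. Then
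\[
\Q(G^*S>s')\le\bP\Big(G^*>\frac{s'}{r_0}\Big)+\sum_{i=1}^{i_*}\P(S>r_{i-1})\,\bP\Big(G^*>\frac{s'}{r_i}\Big)+\P(S>r_{i_*}).
\]
Lemma \ref{aux}(iv) gives $\bP(G^*>s'/r)\le C\ell e^{-(1-\eps)u/r}$. Since $J$ has index less than $1/2$, we have $\ell=o(r_0)$, so Lemma \ref{aux}(iii) applies to each $\P(S>r_i)$. By \eqref{grid}, the right-hand side is at most $C\ell e^{-(1-\eps)^2J(s')}$. Finally, $J(s')\ge(1-2/N)J(s)$ and $\ell=O(J(s))$.
\end{proof}

\begin{proof}[Proof in Case 3]
Let $\delta=s^{-1/2}$ and $I=[a,b)$. Define $Y_{a-1}=0$ and
\begin{equation}\label{riccati}
Y_x=\frac{\delta\mu(x)}{\omega(x)}+\rho(x)\frac{Y_{x-1}}{1-\delta Y_{x-1}}
\end{equation}
up to the first $x$ with $Y_x\ge1/\delta$, where we say that $Y$ explodes. We claim that
\begin{equation}\label{explode}
\sigma(I)\ge s\iff Y\text{ explodes in }I.
\end{equation}
In the notation of Lemma \ref{KM}, $\sigma(I)<s$ means that the form
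\[
\sum_{x\in I}c_x\Big[(f(x)-f(x+1))^2-\frac{\delta^2\mu(x)}{\omega(x)}f(x)^2\Big],\qquad f(b)=0,
\]
is positive definite. Complete the squares from left to right, using $c_x=\rho(x+1)c_{x+1}$ and
\[
(f_0-f_1)^2-zf_0^2=(1-z)\Big(f_0-\frac{f_1}{1-z}\Big)^2-\frac z{1-z}f_1^2 .
\]
The successive pivots are $c_x(1-\delta Y_x)$, and \eqref{explode} follows.

For $y\ge0$, set
\[
w(y)=\sup\{w\ge0\colon\Lambda(2w)+wy^2\le\gamma\}.
\]
This function is finite, nonincreasing and, by (C), positive. Computing the area under its graph in the other order gives
\begin{equation}\label{area}
\int_0^\infty w(y)\dd y=\int_0^\infty\sqrt{(\gamma-\Lambda(2w))_+/w}\dd w=j .
\end{equation}

\emph{Proof of \eqref{J1}.} Fix a large $y_*$. Let $W(y)=(1-\eps)\int_0^yw$ and $U=e^{W/\delta}$. Suppose $\delta y_*<1$ and $Y_{x-1}=y\le y_*$. As $\omega(x)\ge1/2$,
\[
Y_x-y\le2\delta\mu(x)+\frac{\delta y^2}{1-\delta y_*}-(1-\rho(x))y .
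\]
The function $W$ is concave, so $W(Y_x)-W(y)\le w_1(Y_x-y)$ with $w_1=(1-\eps)w(y)$. Consequently
\[
\frac{E_\Q[U(Y_x)\mid Y_{x-1}=y]}{U(y)}\le\exp\Big\{\Lambda(2w_1)+\frac{w_1y^2}{1-\delta y_*}\Big\}\,\bE\big[e^{-(1-\eps)w(y_*)(1-\rho(0))y/\delta}\big].
\]
By convexity, $\Lambda(2w_1)+w_1y^2\le(1-\eps)\gamma$. So for small $\delta$, the first factor is at most $e^{(1-\eps/2)\gamma}$, uniformly in $y\le y_*$. The second factor is at most one, and decreases to $e^{-\gamma}$ as $y/\delta\to\infty$. Hence there is $C_1$, independent of $\delta$, such that the product is at most one for $C_1\delta\le y\le y_*$. For $y\le C_1\delta$ we have $U(y)\le e^{C_1w(0)}$. In both ranges,
\[
E_\Q[U(Y_x)\mid Y_{x-1}=y]\le U(y)+C .
\]
Stop the Markov chain $Y$ when it first exceeds $y_*$. By \eqref{explode} and Markov's inequality,
\[
\Q(\sigma(I)\ge s)\le(1+C|I|)\,e^{-W(y_*)\sqrt s}.
\]
By \eqref{area}, $W(y_*)\to(1-\eps)j$ as $y_*\to\infty$.

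\emph{Proof of \eqref{J2}.} At a site with $\omega(x)=1/2$, \eqref{riccati} gives
\begin{equation}\label{fair}
Y_x\ge Y_{x-1}+\delta(2\mu(x)+Y_{x-1}^2),\qquad 1/Y_x\le1/Y_{x-1}-\delta .
\end{equation}
Fix $\eta>0$ and $N\ge1$, and let $y_i=i\eta$. For $0\le i<N$, apply Lemma \ref{aux}(ii) with $\zeta_x=2\mu(x)+y_i^2$, $\gamma'=\gamma$ and $u=\eta/\delta$. We get $n_i=O(1/\delta)$ such that a block of $n_i$ sites satisfies
\[
\omega\equiv1/2\quad\text{and}\quad\sum_x(2\mu(x)+y_i^2)\ge\eta/\delta
\]
with probability at least $\exp\{-(\eta w(y_i)+\eps/N)/\delta\}$. Place these blocks consecutively from $0$, followed by $\lceil1/(\delta y_N)\rceil$ further sites with $\omega=1/2$.

By the first inequality in \eqref{fair}, $Y\ge y_{i+1}$ at the end of block $i$, unless it has already exploded. By the second, it then explodes within the final stretch. The total length is $O(\sqrt s)$. By \eqref{area} and the monotonicity of $w$, the configuration has probability at least
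\[
\exp\{-(j+\eta w(0)+\eps+\gamma/y_N)\sqrt s-\gamma\}.
\]
Take $\eta$ small and then $N$ large.
\end{proof}

\subsection{Almost sure behavior}

\begin{proposition}\label{asdepth}
Fix $\eps\in[0,\vp-v)$ and let $a_t=g^{-1}(\log t)$.
\begin{enumerate}
\item In the cases of Theorem \ref{quenched}\textup{(i)}, $\sigma(I_{t,\eps})\sim M(t)$ almost surely.
\item In the cases of Theorem \ref{quenched}\textup{(ii)}, $\sigma(I_{t,\eps})\sim D(I_{t,\eps})$ almost surely. Under the additional assumptions stated there, $D(I_{t,\eps})\sim a_t/(2p-1)$ almost surely.
\item Under \textup{(P+)}, $\Q(D(I_{t,\eps})\le a_t/z)\to\exp\{-(v+2\eps)\bE[G(0)^\alpha]z^\alpha\}$ for all $z>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $n$ run through the powers of two. For $t\in[n,2n]$ we have $I_n\subset I_{t,\eps}\subset[-2n,2n]$. We apply the Borel--Cantelli lemma along this sequence.

(i) Here $J$ has positive index, $J(M(n))\sim\log n$, and $M$ is slowly varying. Fix $\eta\in(0,1)$. By \eqref{J1}, $\Q(\sigma([-2n,2n])>(1+\eta)M(n))\le n^{-c}$. By \eqref{J2}, $I_n$ contains $cn/\log n$ disjoint intervals, each of which has depth at least $(1-\eta)M(n)$ with probability at least $n^{-1+c}$. These events are independent, and (i) follows.

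(ii) Apply Lemma \ref{local} with $k=N=\lceil\log^2n\rceil$, and let $\ell=(N+1)k$. By \eqref{far}, eventually $R_k([-2n,2n])\le1$. For an interval $I'\subset I_{t,\eps}$ and any $x_0\in I'$, \eqref{chain} gives
\[
\sigma(I')\le D(I_{t,\eps})+\sum_{x\in I'\setminus\{x_0\}}\xi(x).
\]
As $D(I_n)\to\infty$, it suffices to choose $x_0$ so that the last sum is $o(D(I_n))$, uniformly over $I'\subset[-2n,2n]$ with $|I'|\le\ell$.

Under (P+), take $1/\alpha'<\nu<\nu'<1/\alpha$. By \eqref{pair}, eventually no such $I'$ contains two sites with $\xi>n^\nu$. The sum can then be made at most $\ell n^\nu$, while eventually $D(I_n)\ge\max_{I_n}\mu\ge n^{\nu'}$.

Under (I), let $r_n=g^{-1}(\frac23\log n)$. Then $\ell=o(r_n)$, and $g(\lambda r_n)\sim\frac23\log n$ for each $\lambda>0$. Let $x_0$ maximize $\mu$ on $I'$. If $\sum_{I'\setminus\{x_0\}}\mu>2r_n$, cut $I'$ just after the partial sum of $\mu$ first exceeds $r_n$. Both pieces then have sum greater than $r_n$. By Lemma \ref{aux}(iii), the probability that this happens for some $I'$ is at most $n^{-1/3+o(1)}$. So eventually
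\[
\sum_{x\in I'\setminus\{x_0\}}\xi(x)\le2r_n\max_{[-2n,2n]}G .
\]
Under (U), $G$ is bounded, and for each $\lambda$ eventually $D(I_n)\ge\max_{I_n}\mu>\lambda r_n$. Under (Z), $\max_{[-2n,2n]}G=O(\log n)$ by Lemma \ref{aux}(iv). A block of $\lceil\log n/(6\gamma)\rceil$ sites has $\omega\equiv1/2$, and $\mu>\lambda r_n$ at its first site, with probability $n^{-5/6+o(1)}$. Eventually $I_n$ contains such a block, and then $D(I_n)\ge\lambda r_n\log n/(3\gamma)$. Since $\lambda$ is arbitrary, $\sigma\sim D$ in both cases.

Now assume (U) and $\max_{[0,t]}\mu\sim a_t$ almost surely. Splitting $[0,2t]$ into halves shows that $a_{2t}\sim a_t$. The upper bound on $D$ follows from $G\le1/(2p-1)$. For $\eta>0$ and large $k$, the sites $x\ge0$ with $G_{[x,x+k)}(x)>(1-\eta)/(2p-1)$ have positive density. Given $\omega$, the values of $\mu$ at these sites are i.i.d., so their maximum in $[0,vt-k)$ is almost surely equivalent to $a_t$. This gives the lower bound.

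(iii) Let $I=I_{t,\eps}$. Given $\omega$, the probability is $\prod_{x\in I}(1-\phi_x)$, where $\phi_x=\phi(a_t/(zG_I(x)))$. Since $t\phi(a_t)\to1$, \eqref{potter} gives
\[
t\phi_x=z^\alpha G_I(x)^\alpha+o(1)G(x)^\beta
\]
uniformly in $x$. For all but $k$ sites of $I$,
\begin{equation}\label{Gsand}
G_{[x,x+k)}(x)\le G_I(x)\le G(x).
\end{equation}
The ergodic theorem, followed by $k\to\infty$, shows that almost surely $\sum_x\phi_x\to(v+2\eps)z^\alpha\bE[G(0)^\alpha]$ and $\max_x\phi_x\to0$. The claim follows by bounded convergence.
\end{proof}

We also need to separate the bulk of $B$ from its traps. For $k\ge1$, let
\[
B'(x,y)=B(x,y)1_{\{y-x<k,\ B(x,y)\le k\}},\qquad B''=B-B',\qquad m_k(I)=\sum_{x,y\in I}B''(x,y)^2 .
\]
Summing over diagonals gives $\|B'_I\|\le k^2$.

\begin{lemma}\label{ergodic}
Fix $\eps\in[0,\vp-v)$ and let $I=I_{t,\eps}$. Almost surely as $t\to\infty$,
\[
\frac{m(I)}{|I|}\to\frac1{\vp},\qquad\lim_{k\to\infty}\limsup_{t\to\infty}\frac{m_k(I)}{|I|}=0,\qquad\sigma(I)=o(t),\qquad V(I)=o(t^2).
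\]
In particular, $T_{I_t}/t\to1-\theta$ in $\AP$-probability.
\end{lemma}
\begin{proof}
The first limit follows from \eqref{chain}, \eqref{Gsand} and the ergodic theorem. The ergodic theorem also gives the second, since $\sum_yB''(0,y)^2$ tends to zero as $k\to\infty$ and is dominated by the integrable variable $\xi(0)$. Next, $\sigma(I)^{1/2}\le k^2+m_k(I)^{1/2}$ and $V(I)\le\sigma(I)m(I)$. Finally, $m(I)$ and $V(I)$ are the quenched mean and variance of $T_I$.
\end{proof}

\section{Lower bounds}\label{S:LB}
From now on, ``lower'' and ``upper'' refer to the slowdown probability. Note that $T_{I_t}>t$ implies $X_t<vt$.

\begin{proof}[Proof of the lower bound in Theorem \ref{general}]
Write $\sigma,m,V$ for their values at $I_t$. By Chebyshev's inequality, $\sum_{i\ge2}\sigma_ie_i\ge m-\sigma-\sqrt{2V}$ with probability at least $1/2$. So for large $t$, Lemma \ref{KM} gives
\[
\RW(T_{I_t}>t)\ge\frac12\exp\Big\{-\frac{t-m+\sigma+\sqrt{2V}}{\sigma}\Big\}.
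\]
By Lemma \ref{ergodic}, the right-hand side is $\exp\{-(\theta+o(1))t/\sigma\}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{annealed}]
(i) Choose $s$ with $\theta t/s+J(s)\le J^\#(\theta t)+1$. As $J^\#(\theta t)=o(t)$, we have $s\to\infty$, and the length $\ell$ in \eqref{J2} is $o(t)$. By the strong Markov property at $H(\ell)$,
\[
\RW_0(X_t<vt)\ge\RW\big(T_{[0,\ell)}>(\theta+\eps)t\big)\,\RW\big(T_{[\ell,vt)}>(1-\theta-\eps)t\big).
\]
By Lemma \ref{KM}, the two factors are independent under $\Q$, and the first is at least $\exp\{-(\theta+\eps)t/\sigma([0,\ell))\}$. The mean of the second tends to one, by stationarity and Lemma \ref{ergodic}. Thus
\[
\AP_0(X_t<vt)\ge\tfrac12\exp\{-(\theta+\eps)t/s-(1+\eps)J(s)\},
\]
and we let $\eps\to0$.

(ii) Let $I=I_t$ and $L^0(x)=L_I(x)/\mu(x)$. The quenched law of the family $L^0$ does not depend on $\mu$, so $L^0$ and $\mu$ are independent under $\AP$. Fix $N$ and $\eps>0$, and put
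\[
E_x=\{L_I(x)>(\theta+\eps)t,\ L^0(x)\le N\},\qquad E'_x=\{T_I-L_I(x)\le(1-\theta-\eps)t\}.
\]
By Bonferroni's inequality,
\[
\AP(T_I>t)\ge\sum_{x\in I}\AP(E_x)-\sum_{x\in I}\AP(E_x\cap E'_x)-\sum_{x\ne y}\AP(E_x\cap E_y).
\]
The event $E_x$ is contained in $\{\mu(x)>\theta t/N\}$, which has probability $O(\phi(t))$ and is independent of $E'_x$. Also $\sup_x\AP(E'_x)\to0$, by Lemma \ref{ergodic} and because $L_I(x)$ has annealed mean at most $1/\vp$. As $t\phi(t)\to0$, the last two sums are $o(t\phi(t))$.

When the distance from $x$ to $vt$ tends to infinity, $L^0(x)$ converges in law to $Z=G(0)e_1$, which has no atoms. By \eqref{potter},
\[
\sum_{x\in I}\AP(E_x)\sim vt\,\phi(t)(\theta+\eps)^{-\alpha}E[Z^\alpha;Z\le N].
\]
Let $N\to\infty$ and $\eps\to0$, and note that $E[Z^\alpha]=\Gamma(1+\alpha)\bE[G(0)^\alpha]$.
\end{proof}

\section{Upper bound on a good event}\label{S:good}
In this section and the next, $\eps\in(0,1/2)$ is small and $I=I_{t,\eps}$.

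\begin{lemma}\label{reduction}
We have $\RW_0(X_t<vt)\le\RW(T_I>t)+\mathcal E_t$, where $\mathcal E_t$ decays exponentially in $t$, both in $\Q$-mean and almost surely.
\end{lemma}
\begin{proof}
Write $I=[a,b)$ with $a,b\in\Z$, and let
\[
\mathcal E_t=\RW_0(H(a-1)<\infty)+\RW_b(H(\lceil vt\rceil-1)<\infty).
\]
Outside the two corresponding backtracking events, $X_t<vt$ forces the walk to spend more than time $t$ in $I$ before $H(b)$. By the strong Markov property at $H(0)$, starting from $a$ instead of $0$ only makes this more likely. For $y<x$,
\[
\RW_x(H(y)<\infty)=\frac{\sum_{z\ge x}\Pi(y,z)}{\sum_{z\ge y}\Pi(y,z)}\le\sum_{z\ge x}\Pi(y,z),
\]
and the last sum has mean $\bar\rho^{\,x-y}/(1-\bar\rho)$. So $\mathcal E_t$ has mean $O(\bar\rho^{\,\eps t})$. It takes boundedly many values on each unit interval of $t$, and the Borel--Cantelli lemma gives the almost sure decay.
\end{proof}

Our good event is
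\[
\mathcal G_k=\big\{m(I)\le(\vp^{-1}+\eps)|I|,\ \ m_k(I)\le\eps^2|I|\big\}.
\]

\begin{lemma}\label{good}
There is $C$, depending only on $\vp$, such that on $\mathcal G_k$, for $t\ge1/\eps$ and $s\ge\max\{\sigma(I),k^4/\eps^2\}$,
\[
\RW(T_I>t)\le\exp\{-(\theta-C\eps)t/s\}.
\]
\end{lemma}
\begin{proof}
Let $\lambda=(1-\eps)/s$. For $0\le x\le1-\eps$ we have $-\log(1-x)\le x/(1-x)\le x+x^2/\eps$. Hence, by Lemma \ref{KM},
\[
\log\RW(T_I>t)\le-\lambda t-\sum_i\log(1-\lambda\sigma_i)\le-\lambda\Big(t-m(I)-\frac{V(I)}{\eps s}\Big).
\]
Now $V(I)^{1/4}$ is the Schatten $4$-norm of $B_I=B'_I+B''_I$. The fourth power of this norm is at most the squared operator norm times the squared Hilbert--Schmidt norm. Moreover $\|B''_I\|\le\|B_I\|$, by comparison of entries. The triangle inequality therefore gives
\[
V(I)\le8\big(k^4m(I)+\sigma(I)m_k(I)\big)\le8\eps^2s\,(m(I)+|I|).
\]
Since $|I|\le(v+3\eps)t$, we obtain $m(I)+V(I)/(\eps s)\le(1-\theta+C\eps)t$.
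\end{proof}

\section{Proofs of upper bounds}\label{S:UB}
\begin{proof}[Proof of the upper bound in Theorem \ref{general}]
We first note that $\sigma(I_t)\ge D(I_t)\to\infty$ almost surely. This is clear if $\mu(0)$ is unbounded. If $p\le1/2$, then for each $N$ the interval $I_t$ eventually contains $N$ consecutive sites with $\rho>1-1/N$ and $\mu\ge1$, so that $D(I_t)\ge N/e$.

By Lemma \ref{ergodic}, almost surely there is $k$ such that $\mathcal G_k$ holds for all large $t$. Apply Lemma \ref{good} with $s=\sigma(I)$, and then Lemma \ref{reduction}. As $\sigma(I)\to\infty$ and $\sigma(I)=o(t)$, we get
\[
\liminf_{t\to\infty}\frac{\sigma(I_{t,\eps})}{t}\big(-\log\RW_0(X_t<vt)\big)\ge\theta-C\eps .
\]
The left-hand side is nondecreasing in $\eps$. It is therefore at least $\theta$ for every $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quenched}]
Insert Proposition \ref{asdepth} into \eqref{sandwich}. For (iii), let $\eps\to0$ and use the continuity of the limit in $z$.
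\end{proof}

For the annealed bound, we need $\mathcal G_k$ to be very likely in the absence of deep traps. Let $\chi=1$ in Case 1, and $\chi=2/5$ in Cases 2 and 3.

\begin{lemma}\label{bad}
In Cases 1--3, for each $C_0>0$ there are $k$ and $c>0$ such that, for large $t$ and all $s>0$,
\[
\Q(\mathcal G_k^c,\ \sigma(I)\le s)\le e^{-C_0|I|/s}+e^{-c|I|^\chi}.
\]
\end{lemma}
\begin{proof}
Let $n=|I|$. We first show that for any $\eta>0$ and all large fixed $k$,
\begin{equation}\label{Gk}
\bP\Big(\sum_{x\in I}\bar G_k(x)>\eta n\Big)\le e^{-cn^\chi}\quad\text{for large }n.
\end{equation}
Under (U) this is clear, since $\bar G_k\le C\rho_*^k$. Under (Z), the sum is at most $2\sum_{d\ge k}\Sigma_d$, where $\Sigma_d=\sum_{x\in I}\Pi(x,x+d)$. The terms of $\Sigma_d$ lie in $[0,1]$ and are independent within each residue class modulo $d$. With $\lambda=\frac12|\log\bar\rho|$, H\"older's inequality gives
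\[
\bE[e^{\lambda\Sigma_d}]\le\bE[e^{\lambda d\,\Pi(0,d)}]^{n/d}\le(1+e^{\lambda d}\bar\rho^{\,d})^{n/d}\le\exp\{ne^{-\lambda d}\}.
\]
So, outside an event of probability $ne^{-n^{2/5}}$, we have $\lambda\Sigma_d\le ne^{-\lambda d}+n^{2/5}$ for all $d\le n^{2/5}$. By Markov's inequality, $\sum_{d>n^{2/5}}\Sigma_d\le1$ outside an event of probability $Cn\bar\rho^{\,n^{2/5}}$. On the remaining event, $\sum_{d\ge k}\Sigma_d\le C(ne^{-\lambda k}+n^{4/5})$. This proves \eqref{Gk}.

Write $m_k(I)=\sum_{x\in I}\zeta_x$, with $\zeta_x=\sum_{y\in I}B''(x,y)^2$. Given $\omega$, these variables are independent. On $\{\sigma(I)\le s\}$ they are all at most $s$. Since $B(x,y)^2\le2\mu(x)$,
\[
\zeta_x\le\mu(x)\bar G_k(x)+2k\mu(x)1_{\{\mu(x)>k^2/2\}},\qquad\E[\zeta_x]\le\bar G_k(x)+4\E[\mu(0)^2]/k .
\]
In Cases 1--3, $\E[\mu(0)^2]<\infty$. Thus $\sum_x\E[\zeta_x]\le2\eta n$ for large $k$ and $\omega$ outside the event in \eqref{Gk}. For such $\omega$ and $a>0$, the inequality $e^{az}\le1+e^az$ on $[0,1]$ gives
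\[
\P\Big(\sum_{x\in I}(\zeta_x\wedge s)>\eps^2n\Big)\le\exp\{(2\eta e^a-a\eps^2)n/s\}.
\]
With $a=(C_0+1)/\eps^2$ and $\eta=e^{-a}/2$, this equals $e^{-C_0n/s}$.

Finally, apply Lemma \ref{aux}(vi) to $Y_x=\sum_yB'(x,y)^2\le k^3$. It shows that $m(I)-m_k(I)\le(\vp^{-1}+\eps/2)n$ outside an event of probability $e^{-cn}$. Together with $m_k(I)\le\eps^2n$, this implies $\mathcal G_k$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{annealed}\textup{(i)}]
Let $F=J^\#(\theta t)$. Then $F/\log t\to\infty$. Also $F=o(t^\chi)$, because $J(s)=O(\sqrt s)$ gives $F=O(t^{1/3})$ in Cases 2 and 3. Use the grid \eqref{grid} with $f=J$ and $u=\theta t$. Then $r_0\to\infty$ and $r_{i_*}\le2t/(\eps F)$. By Lemma \ref{bad} with $C_0=2/(\eps v)$, there is $k$ such that, for large $t$,
\[
\Q(\mathcal G_k^c,\ \sigma(I)\le r_{i_*})\le2e^{-F}.
\]
Splitting according to the value of $\sigma(I)$ and using Lemma \ref{good}, we find
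\begin{align*}
\AP(T_I>t)&\le2e^{-F}+e^{-(\theta-C\eps)t/r_0}+\Q(\sigma(I)>r_{i_*})\\
&\quad+\sum_{i=1}^{i_*}\Q(\sigma(I)>r_{i-1})\,e^{-(\theta-C\eps)t/r_i}.
\end{align*}
By \eqref{J1} and \eqref{grid}, this is at most $C_\eps t\,e^{-(1-C'\eps)F}$, with $C'$ independent of $\eps$. Apply Lemma \ref{reduction} and let $\eps\to0$.
\end{proof}

In the polynomial regimes, we show instead that sites of moderate weight cannot delay the walk.

\begin{lemma}\label{shallow}
Let $\nu\in(0,1)$ and $T'=\sum_{x\in I}L_I(x)1_{\{\xi(x)\le t^\nu\}}$. There is $C$, depending only on $\vp$, such that $\AP(T'>(1-\theta+C\eps)t)$ decays faster than any power of $t$.
\end{lemma}
\begin{proof}
Let a tilde denote quantities computed with $\tilde\mu(x)=\mu(x)\wedge(t^\nu/G(x))$ in place of $\mu(x)$. Given the environment, $T'$ is stochastically dominated by $\tilde T_I$. Let $k=\lceil\log^2t\rceil$ and $\xi_k(x)=\mu(x)G_{[x,x+k)}(x)$. On $\{R_k(I)\le1\}$,
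\[
\tilde\sigma(I)^{1/2}\le kt^{\nu/2}+1,\qquad\tilde m(I)\le1+\sum_{x\in I}(\xi_k(x)\wedge t^\nu).
\]
By \eqref{far} and Lemma \ref{aux}(vi), outside an event of superpolynomially small probability we have $\tilde\sigma(I)\le t^{\nu+o(1)}$ and $\tilde m(I)\le(1-\theta+C\eps)t$. Lemma \ref{KM} and the exponential Chebyshev inequality with parameter $\eps/\tilde\sigma(I)$ give
\[
P^{\omega,\tilde\mu}\Big(\tilde T_I>\frac{\tilde m(I)}{1-\eps}+\eps t\Big)\le\exp\{-\eps^2t/\tilde\sigma(I)\},
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{annealed}\textup{(ii)}]
Keep $k$ and $\xi_k$ from the last proof. We bound the probability that two sites $x,y\in I$ both have $\xi>t^\nu$. For $|x-y|<k$ we use \eqref{pair}. For $|x-y|\ge k$, the variables $\xi_k(x)$ and $\xi_k(y)$ are independent, and $\xi\le\xi_k+1$ on $I$ when $R_k(I)\le1$. The probability is therefore at most
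\[
\Q(R_k(I)>1)+t^{1-\nu\alpha'+o(1)}+t^{2-2\nu\alpha+o(1)}.
\]
This is $o(t\phi(t))$ for $\nu$ close to one.

If at most one site has $\xi>t^\nu$, then $T_I\le T'+\max_xL_I(x)$. Under $\AP$, each $L_I(x)$ is stochastically dominated by $\mu(0)Z$, where $Z=G(0)e_1$ has a finite moment of order $\beta$. By Lemma \ref{shallow} and \eqref{potter},
\begin{align*}
\AP(T_I>t)&\le|I|\,E\big[\phi((\theta-C\eps)t/Z)\big]+o(t\phi(t))\\
&\sim(v+2\eps)(\theta-C\eps)^{-\alpha}E[Z^\alpha]\,t\phi(t).
\end{align*}
Apply Lemma \ref{reduction} and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nestling}]
The convex function $w\mapsto\log\bE[\rho(0)^w]$ is negative on $(0,\kappa)$ and positive beyond $\kappa$. In particular $p<1/2$. By Minkowski's inequality, $\xi(0)$ has all moments of order less than $\kappa$, so $\Q(\xi(0)>s)\le s^{-\kappa+o(1)}$. Conversely, $\sigma([0,\ell])\ge\mu(0)\Pi(0,\ell)$. Lemma \ref{aux}(ii), with $\zeta_x=\log\rho(x)$, $\gamma'=0$ and $u=\log s$, therefore gives for large $s$
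\begin{equation}\label{kappa}
\Q(\sigma([0,\ell])\ge s)\ge s^{-\kappa-\eps}\quad\text{for some }\ell=O(\log s).
\end{equation}

Applying \eqref{kappa} to disjoint blocks yields $\AP(T_{I_t}>t)\ge e^{-1}\Q(\sigma(I_t)\ge t)\ge t^{1-\kappa-2\eps}$. If $\max_I\xi\le t^\nu$, then $T_I=T'$. So Lemmas \ref{reduction} and \ref{shallow} give $\AP_0(X_t<vt)\le t^{1-\nu\kappa+o(1)}$ for all $\nu<1$. This proves the annealed claim.

With $k=\lceil\log^2t\rceil$, we have $\sigma(I)^{1/2}\le k\max_I\xi^{1/2}+R_k(I)^{1/2}$. Combine this with the tail bound on $\xi$, \eqref{far} and \eqref{kappa}, and use the Borel--Cantelli lemma as in Proposition \ref{asdepth}(i). We find that almost surely both $\sigma(I_t)$ and $\sigma(I)$ are $t^{1/\kappa+o(1)}$. Theorem \ref{general} gives the quenched claim.
\end{proof}

\appendix
\section{Proof of Lemma \ref{aux}}
We use the uniform convergence theorem, Potter's bounds and asymptotic inversion for regularly varying functions \cite[Theorems 1.5.2, 1.5.6 and 1.5.12]{BGT87}.

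(i) Substituting $r=yh$ gives
\[
\frac ht f^\#(ct)=\inf_{y>0}\Big\{\frac cy+(1+o(1))\frac{f(yh)}{f(h)}\Big\}.
\]
The expression in braces tends to $c/y+y^\tau$ uniformly on $[\eta,1/\eta]$. It is at least $c/\eta$ for $y<\eta$, and at least $(1+o(1))\eta^{-\tau}$ for $y>1/\eta$. So the limit is $\inf_y\{c/y+y^\tau\}$, which is the stated prefactor. Its dependence on $c$ gives the index of $f^\#$. Finally, $f^\#(t)\ge\min\{\sqrt t,f(\sqrt t)\}$.

(ii) Let $\Phi(w)=\log E[e^{w\zeta_1}]$ and $\Phi^*(a)=\sup_{w\ge0}\{wa-\Phi(w)\}\ge0$. Cram\'er's theorem, in the form of \cite{CP11}, states without moment assumptions that $n^{-1}\log P(\zeta_1+\dots+\zeta_n\ge na)\to-\Phi^*(a)$ for every real $a$. It thus suffices to show that
\[
w_*:=\inf_{a>0}\frac{\gamma'+\Phi^*(a)}a\le w_0 .
\]
Here $w_*<\infty$, because $P(\zeta_1>0)>0$. By definition, $w_*a-\Phi^*(a)\le\gamma'$ for $a>0$, and this is trivial for $a\le0$. Since $\Phi$ is convex and lower semicontinuous on $[0,\infty)$, convex duality gives $\Phi(w_*)\le\gamma'$.

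(iii) Let $\lambda=(1-2\eps)g(r)/r$. The function $g(u)/u$ has negative index, so Potter's bounds give $\lambda u\le(1-\eps)g(u)$ for $u_0\le u\le r$, with $u_0$ independent of $r$. As $e^{-\eps g}$ is integrable,
\[
\E[e^{\lambda(\mu(0)\wedge r)}]=1+\lambda\int_0^re^{\lambda u-g(u)}\dd u\le1+C\lambda .
\]
The event in question implies $\sum_x(\mu(x)\wedge r)\ge r$. Its probability is therefore at most $e^{-\lambda(r-C\ell)}$.

(iv) Let $0<\lambda<\gamma/2$, and choose $\eta\in(0,1)$ with $e^{2\lambda}\bP(\rho(0)>1-\eta)<1$. Let $x_0=0$, and let $x_1<x_2<\cdots$ be the positive sites with $\rho\le1-\eta$. The gaps $N_i=x_{i+1}-x_i$ are i.i.d.\ geometric with $\bE[e^{2\lambda N_0}]<\infty$, and $G(0)\le2\sum_{i\ge0}(1-\eta)^iN_i$. By Jensen's inequality, $\bE[e^{\lambda G(0)}]\le\bE[e^{2\lambda N_0}]^{1/\eta}$.

(v) The moment bound follows from Minkowski's inequality. For bounded $w$, \eqref{potter} is the uniform convergence theorem. To handle large $w$, fix $\beta'\in(\alpha,\beta)$. It is enough to check that $\phi(r/w)/\phi(r)\le Cw^{\beta'}$ for $w\ge1$ and large $r$. This is Potter's bound when $r/w$ exceeds a large constant. Otherwise it follows from $1/\phi(r)\le r^{\beta'}$.

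Integrating \eqref{potter} gives $\Q(\xi(0)>s)\sim\bE[G(0)^\alpha]\phi(s)$. If $\xi(y)>s$, then $G(y)>s^{1-\eta}$ or $\mu(y)>s^\eta$. Since $\mu(y)$ is independent of $\xi(x)$, the left-hand side of \eqref{pair} is at most $Cs^{-\beta(1-\eta)}+C\phi(s)\phi(s^\eta)$. Choose $\eta>0$ with $\beta(1-\eta)>\alpha$.

(vi) On the event in question, some residue class modulo $k$ has sum greater than $(\vp^{-1}+\delta)|I|/k$. Each class consists of at most $(1+c)|I|/k$ independent terms, and $E_\Q[e^{aY_x/s}]\le\exp\{(e^a-1)/(\vp s)\}$ for $a>0$. Apply the exponential Chebyshev inequality, with $a$ and then $c$ small. \qed

\end{document}
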